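\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EXP}{\mathsf{EXPTIME}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pref}{pref}
\DeclareMathOperator{\rk}{rk}

\title{On Hard and Computable Optimal Strategies\\ in Solvency Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a solvency game, an investor repeatedly selects one of finitely many
gambles, with integer gains in $\{-\ell,\dots,m\}$, so as to minimise the
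probability of ruin. Guilmant, Luca, Mayr, Ouaknine and Worrell recently
found a game whose unique optimal strategy is aperiodic. They conjectured
that optimal strategies of fixed games need not be computable in polynomial
time, and asked whether a computable optimal strategy always exists and
whether uniqueness is decidable.

We prove this conjecture and answer both questions. Already with two actions
and $m=1$, the unique optimal strategy of a fixed game can be
$\EXP$-complete, which matches the known upper bound. For such games,
uniqueness and ultimate periodicity are undecidable.

Every game with rational probabilities does have a computable optimal
strategy. However, already for $m=2$, no algorithm finds one from the game,
and no computable time bound holds for all games.

Finally, it is undecidable whether the optimal ruin probability is below a
given rational. This settles the threshold problem for minimal termination
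probabilities in one-counter Markov decision processes.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Background.}
Solvency games were introduced by Berger, Kapur, Schulman and
Vazirani~\cite{BKSV} as a model of risk-averse investment. The investor holds
an integer fortune. In each round she picks an action, which adds a random
gain in $\{-\ell,\dots,m\}$ to her fortune, and her only aim is to keep the
fortune positive forever. She can always play optimally by following a
sequence $\sigma(1)\sigma(2)\dots$ that prescribes one action for each
fortune. How complicated must this sequence be?

It need not be eventually constant~\cite{BKSV}. Ku\v{c}era~\cite{Kucera}
conjectured that it can be taken ultimately periodic. Guilmant, Luca, Mayr,
Ouaknine and Worrell~\cite{GLMOW} refuted this with a two-action game with
gains in $\{-3,\dots,1\}$. Their strategy encodes an irrational rotation,
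and $\sigma(n)$ can still be computed in time polynomial in $\log n$. They
also showed that an optimal strategy is computable when it is unique, and is
computable in time polynomial in $n$ when $m=1$.

Three problems were left in~\cite{GLMOW}. The first is the conjecture that
time polynomial in $\log n$ does not suffice for every fixed game. The
second is whether every rational game has a computable optimal strategy. The
third is whether uniqueness of the optimal strategy is decidable.

\paragraph{Our contributions.}
We show that an optimal strategy can carry out an arbitrary computation. Our
main result, Theorem~\ref{thm:main}, gives a fixed game with two actions and
$m=1$ whose unique optimal strategy is $\EXP$-complete. This proves the
conjecture without any complexity-theoretic assumption. The number of
actions, the value of $m$ and the complexity class are all best possible.
The same construction shows that uniqueness and ultimate periodicity are
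undecidable (Corollary~\ref{cor:undecidable}).

When $m=2$, the optimal action can moreover reveal the next output of a
computation, however distant that output is (Section~\ref{sec:two}). It
follows that no algorithm finds an optimal action given a game and a fortune,
and that unique optimal strategies obey no computable time bound.

Nevertheless, \emph{every} rational solvency game has a computable optimal
strategy (Section~\ref{sec:computing}). The algorithm uses a finite amount of
information about the game which, by the preceding result, cannot be obtained
effectively.

In Section~\ref{sec:threshold} we show that comparing the optimal ruin
probability with a rational is undecidable, again with two actions and $m=1$.

Our games have very large loss bounds $\ell$. In~\cite[Section~5.1]{GLMOW}
the conjecture is also made in a sharper form, for $(\ell,m)=(3,1)$. We do
not settle that form. We show in Appendix~\ref{app:three} that it would imply
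$\mathsf P\ne\PSPACE$.

\paragraph{Related work.}
Solvency games are a special case of one-counter Markov decision processes
(MDPs) in which the termination probability is minimised. The optimal value
of such a process can be approximated~\cite{BBEK}. Piribauer and
Baier~\cite{PB} proved that threshold problems for one-counter MDPs and for
energy objectives are at least as hard as the Positivity problem for linear
recurrences, and left their decidability open. Balaji et al.~\cite{BKNPS}
proved $\EXP$-completeness for optimal actions in finite-state MDPs with a
finite horizon given in binary. Both of these hardness proofs use control
states, which solvency games lack.

We borrow four ideas. Removing common polynomial factors to expose a
piecewise-linear recurrence is the method of~\cite{GLMOW}. Simulating machines
by piecewise-linear maps, with stacks stored in a Cantor set, is
classical~\cite{KCG,SS}. Emulating a network by one node with delayed feedback
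appears in~\cite{Stelzer}, although there the feedback weights vary with
time, whereas ours must be constant. Section~\ref{sec:threshold} uses Conway's
arithmetic encoding of counter machines~\cite{Conway}.

\paragraph{Statement on AI use.}
The results and text of this paper were produced by an AI model. The proofs
have not been machine-checked.

\section{Solvency games, machines and networks}\label{sec:defs}

\subsection{The model and its values}

An \textbf{$(\ell,m)$-solvency game} is a finite nonempty set $\Acal$ of
actions, each action $X$ being a distribution $\Pbb_X$ on
$\{-\ell,\dots,m\}$. The game is \textbf{rational} if all probabilities are
rational. Playing $X$ at fortune $n\ge1$ leads to fortune $n+k$ with
probability $\Pbb_X(k)$, and a fortune $\le0$ means ruin. The \textbf{drift}
of an action is its expected gain.

Let $V(n)$ be the supremum, over all ways of playing, of the probability of
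never being ruined from fortune $n$. Thus $V(n)=0$ for $n\le0$, and
\begin{equation}\label{eq:bellman}
V(n)=\max_{X\in\Acal}\sum_k\Pbb_X(k)V(n+k)\qquad(n\ge1).
\end{equation}
An action attaining this maximum is \textbf{optimal at $n$}. A
\textbf{strategy} is a map $\sigma:\Nbb_{>0}\to\Acal$, and it is
\textbf{optimal} if it achieves $V(n)$ from every $n$. We use the following
known facts.
\begin{itemize}
\item[(F1)] A strategy $\sigma$ is optimal if and only if $\sigma(n)$ is
optimal at $n$ for every $n$ \cite[Section~2.1]{GLMOW}.
\item[(F2)] If some action has positive drift, then $V(n)\to1$
\cite[Section~2.2]{GLMOW}.
\item[(F3)] Given a rational game and $n$, one can compute $V(n)$ to any
prescribed accuracy \cite[Theorem~3.1]{BBEK}.
\item[(F4)] Every rational $(\ell,1)$-game has an optimal strategy $\sigma$
with $\sigma(n)$ computable in time polynomial in $n$
\cite[Section~5.1]{GLMOW}.
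\end{itemize}
In a game with two actions $A,B$, the \textbf{preference} $\pref(n)$ is $-1$
if only $A$ is optimal at $n$, is $+1$ if only $B$ is, and is $0$ if both are.
By (F1), the optimal strategy is unique exactly when $\pref$ never vanishes.

The next lemma lets us recognise $V$ once we have a candidate for it.

\begin{lemma}\label{lem:verify}
Suppose that every action can lose and some action has positive drift. If
$U:\mathbb Z\to\mathbb R$ vanishes for $n\le0$, satisfies~\eqref{eq:bellman}
and tends to $1$, then $U=V$.
\end{lemma}
\begin{proof}
By (F2), $D:=U-V$ tends to $0$. If $D$ takes a positive value, let $n\ge1$ be
the least point at which it attains its maximum. Let $X$ attain the maximum
in the equation for $U(n)$. Then
\[
D(n)\le\sum_k\Pbb_X(k)D(n+k)<D(n),
\]
where the second inequality holds because $X$ can lose. Hence $U\le V$.
Exchanging the roles of $U$ and $V$ gives $V\le U$.
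\end{proof}

\subsection{Machines and networks}

A \textbf{machine} has finitely many states and finitely many stacks of bits.
Each stack initially holds a finite word followed by infinitely many zeros.
A state either pushes a specified bit on a specified stack and moves to a
specified state, or pops a specified stack and moves to a state determined by
the popped bit. Machines never stop. They can simulate Turing machines with
constant-factor overhead. Each state has a label in $\{-1,0,1\}$, and the
\textbf{trace} $h(0),h(1),\dots$ lists the labels of the states visited.

Write $x^+:=\max(x,0)$, applied coordinatewise to vectors. A \textbf{network}
consists of a rational square matrix $M$ and nonnegative rational vectors
$a,b$. For a real parameter $\eta\in[0,1]$, its run is
\begin{equation}\label{eq:network}
u(0)=a+\eta b,\qquad u(t+1)=M\,u(t)^+.
\end{equation}
We call the coordinates \textbf{gates}. At time $t$, gate $i$ has
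\textbf{input} $u_i(t)$ and \textbf{output} $u_i(t)^+$. The parameter $\eta$
will be $0$ for all games with $m=1$.

A network is \textbf{loop-free} if $M$ has zero diagonal. This can always be
arranged by \textbf{doubling}: take the matrix
$\left(\begin{smallmatrix}0&M\\M&0\end{smallmatrix}\right)$ and the vectors
$(a,a)$ and $(b,b)$. Both copies of a gate then behave like the original.

\section{A necessarily hard optimal strategy}\label{sec:hard}

\begin{theorem}[Main result]\label{thm:main}
Let $S\subseteq\Nbb_{>0}$ be a set in which membership of $k$ is decidable in
time polynomial in $k$. There are a polynomial $\varphi$ and a rational
$(\ell,1)$-solvency game, with two actions $A,B$ and a unique optimal strategy
$\sigma$, such that
\[
\sigma(\varphi(k))=B\iff k\in S\qquad(k\ge1).
\]
In particular, there is such a game for which $\{n:\sigma(n)=B\}$, written in
binary, is $\EXP$-complete and, for some $\delta>0$, cannot be decided in time
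$O(n^\delta)$.
\end{theorem}

The proof has three steps. We first realise a family of scalar recurrences by
two-action games. We then show that these recurrences can run any network,
and finally that networks can run any machine without creating ties. The first
two steps also cover $m=2$, for later use.

\subsection{Two actions and a scalar recurrence}

Given rational \textbf{weights} $w_1,\dots,w_L$ and a real $\eta\in[0,1]$, put
$y_n:=0$ for $n<-1$, and
\begin{equation}\label{eq:scalar}
y_{-1}:=-\eta,\qquad y_0:=-1,\qquad
v_n:=\sum_{j=1}^Lw_jy_{n-j},\qquad y_n:=v_n^+\quad(n\ge1).
\end{equation}
Define
\[
Y(z):=\sum_{n\ge-1}y_nz^n,\qquad W(z):=\sum_{j=1}^Lw_jz^j,\qquad
C(z):=1+z+\dots+z^{L-1}.
\]

\begin{lemma}\label{lem:game}
Suppose that
\begin{equation}\label{eq:ends}
\min(-w_1,-w_L)\ge1+\sum_jw_j^+.
\end{equation}
Let $\Omega\ge1+\sum_j|w_j|$, let $0<\eps\le1/(4\Omega)$ be rational, and let
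$m\in\{1,2\}$. From the weights, $\eps$ and $m$ one can compute a rational
$(2L,m)$-game with two actions and the following property. If $m=1$ and
$\eta=0$, or if $m=2$ and $\eta\in[0,1]$ is such that $Y(-\eps/2)=0$, then
\[
\pref(n)=\sgn v_n\qquad(n\ge1).
\]
Moreover, $\Sigma:=\sum_{n\ge1}\eps^ny_n\le1/3$, and in the case $m=1$ we have
\begin{equation}\label{eq:value}
V(1)=\frac{C(\eps)}{2(1-\Sigma)}.
\end{equation}
\end{lemma}
\begin{proof}
\emph{The actions.} Put $G_A:=C$ and $G_B:=C\cdot(1-W)$. For $1\le j\le2L-1$,
the coefficient of $z^j$ in $G_B$ is a sum of consecutive coefficients of
$1-W$ that includes $-w_1$ or $-w_L$. By~\eqref{eq:ends}, it lies in
$[1,\Omega]$. So for either $X\in\{A,B\}$, the coefficients $g_j$ of
$G_X(\eps z)$ satisfy $g_0=1$ and $0\le g_j\le g_{j-1}/4$ for $j\ge1$. Let
\[
F_X(z):=(1+2z)^{m-1}(1-z)(1-z/2)\,G_X(\eps z)=\sum_jf_{X,j}z^j.
\]
For $m=1$ we have $f_{X,0}=1$, $f_{X,1}=g_1-3/2$, and
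\[
f_{X,j}=g_j-\tfrac32g_{j-1}+\tfrac12g_{j-2}\ge\tfrac18g_{j-2}\qquad(j\ge2).
\]
Multiplication by $1+2z$ makes the coefficient of $z$ positive and leaves
those of $z^3,z^4,\dots$ nonnegative. Thus for both values of $m$ we have
$f_{X,j}\ge0$ when $j\ne m$, and $f_{X,m+1}>0$. Since $F_X(1)=0$, we have
$f_{X,m}<0$, and
\[
\Pbb_X(m-j):=f_{X,j}/|f_{X,m}|\quad(j\ne m),\qquad\Pbb_X(0):=0
\]
defines a distribution on $\{-2L,\dots,m\}$. The two distributions differ,
because $\deg F_A\ne\deg F_B$. Both actions can lose. The drift of $X$ is
$-F_X'(1)/|f_{X,m}|$, which is positive because
$-F_X'(1)=3^{m-1}G_X(\eps)/2$.

\emph{The values.} Induction gives $|y_n|\le\Omega^n$ for $n\ge0$. Hence
$Y(\eps z)$ converges for $0<|z|<4$, and $\Sigma\le1/3$. Define
\[
U(z)=\sum_nU_nz^n:=-\frac{z^m\,Y(\eps z)}{F_A(z)}.
\]
In both cases of the lemma, $U_n=0$ for $n\le0$. For $n\ge1$,
\[
|f_{X,m}|\Bigl(\sum_k\Pbb_X(k)U_{n+k}-U_n\Bigr)
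=[z^{n+m}]\,F_XU
=\begin{cases}-\eps^ny_n,&X=A,\\ \eps^n(v_n-y_n),&X=B.\end{cases}
\]
As $y_n=v_n^+$, both quantities are nonpositive. The first vanishes exactly
when $v_n\le0$, and the second exactly when $v_n\ge0$. So $(U_n)$
satisfies~\eqref{eq:bellman}, with the required maximising actions.

The zeros of $C(\eps z)$ have modulus $1/\eps\ge4$. When $m=2$, the zero of
$F_A$ at $-1/2$ is cancelled by the hypothesis on $Y$. Therefore $(1-z)U(z)$
is holomorphic for $|z|<2$. The numbers $U_n$ are the partial sums of its
Taylor series at $z=1$, so they converge to
\[
U_\infty:=\frac{-2Y(\eps)}{3^{m-1}C(\eps)}
=\frac{2(\eta/\eps+1-\Sigma)}{3^{m-1}C(\eps)}>0.
\]
Lemma~\ref{lem:verify} gives $V(n)=U_n/U_\infty$. For $m=1$ we have $U_1=1$,
which yields~\eqref{eq:value}.
\end{proof}

\subsection{Running a network in the recurrence}

We store the output of gate $i$ at time $t$ in a term $y_{tP+s_i}$. The
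offsets $s_i$ have distinct differences, so each pair of gates communicates
through a weight of its own. The difficulty is that every weight acts at every
position, and so creates unwanted signals elsewhere. We suppress these with
three extra gates.

Fix integers $d\ge4$ and $H\ge1$. Put $s_1:=1$ and $s_{i+1}:=5s_i-1$, giving
$1,4,19,94,\dots$, and
\begin{equation}\label{eq:constants}
P:=6s_d,\quad L:=8s_d,\quad\Lambda:=dH,\quad K:=5\Lambda^3,\quad
\Omega:=1+LKH.
\end{equation}
The $s_i$ alternate in parity and are all congruent to $1$ modulo $3$. Since
$s_{i+1}>3s_i$, a sum of at most three of them, repetitions allowed,
determines its terms.

Consider a loop-free network whose gates are numbered $4,\dots,d$ and whose
entries (in $M$, $a$ and $b$) have absolute value at most $H$. Add three
\textbf{clocks}, numbered $1,2,3$, with $a_i=b_i=1$ and
$M_{12}=M_{23}=M_{31}=\Lambda$. The other new entries of $M$ are zero. Each
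clock has input $(1+\eta)\Lambda^t$. Every row of $M$ has absolute sum at most
$\Lambda$, so $|u_i(t)|\le2H\Lambda^t$ for all gates. Call a position $n$
\textbf{active} if $n=tP+s_i$ for some $t\ge0$ and $1\le i\le d$.

\begin{lemma}\label{lem:serial}
One can compute weights $w_1,\dots,w_L$, satisfying~\eqref{eq:ends} and
$1+\sum_j|w_j|\le\Omega$, such that for every $\eta\in[0,1]$,
\[
v_{tP+s_i}=Ku_i(t)\quad(t\ge0,\ 1\le i\le d),\qquad
v_n<0\quad(n\ge1\text{ not active}).
\]
\end{lemma}
\begin{proof}
For $1\le i,k\le d$, set
\begin{equation}\label{eq:weights}
\begin{aligned}
w_{s_i}&:=-Ka_i,&\qquad w_{P+s_i}&:=0,\\
w_{s_i+1}&:=-Kb_i,& w_{P+s_i+1}&:=0,\\
w_{s_i-s_k}&:=0\quad(i>k),& w_{P+s_i-s_k}&:=M_{ik}.
\end{aligned}
\end{equation}
Give every other index in $\{1,\dots,L\}$ the weight $-K$. These definitions
do not conflict. The three rows use different residues modulo $3$. The
indices on the left are at most $s_d+1$, and those on the right lie between
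$5s_d$ and $7s_d+1$. Nonzero differences $s_i-s_k$ are distinct, and
$M_{ii}=0$ for all $i$.

We have $w_1=w_L=-K$ and $|w_j|\le KH$. The positive weights are entries of
$M$, so they sum to at most $d\Lambda\le K-1$. This gives the two required
inequalities. We prove the assertion about $v_n$ by induction on $n$.

\emph{Active positions.} Let $n=tP+s_i$. By induction, only active positions
and the positions $0,-1$ contribute to $v_n$. Earlier active positions with the
same time $t$ have weight zero, and those with time at most $t-2$ are more than
$L$ away. If $t=0$, positions $0$ and $-1$ give $v_n=Ka_i+K\eta b_i$. If
$t\ge1$, they contribute nothing, and $v_n=\sum_kM_{ik}Ku_k(t-1)^+$. In both
cases $v_n=Ku_i(t)$.

\emph{Other positions.} Let $n$ be inactive. We claim that there are $t\ge0$
and a clock $\nu\in\{1,2,3\}$ with
\begin{equation}\label{eq:inhibit}
n<(t+2)P\qquad\text{and}\qquad w_{n-tP-s_\nu}=-K.
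\end{equation}
All indices up to $17$ other than $3$ and $15$ have weight $-K$. So for $n<19$
we can take $t=0$, with $\nu=2$ if $n=16$ and $\nu=1$ otherwise.

For $n>19$, choose $t$ with $19<n-tP<P+19$. The three indices $n-tP-s_\nu$ lie
in $\{1,\dots,L\}$. Suppose that all three occur in~\eqref{eq:weights}. Then
\[
n\equiv s_\nu+s_{i_\nu}-e_\nu\pmod P\qquad(\nu=1,2,3)
\]
for some gates $i_\nu$ and some $e_\nu\in\{-1,0,s_1,\dots,s_d\}$. For
$\nu\in\{2,3\}$ it follows that
\[
s_1+s_{i_1}+e_\nu=s_\nu+s_{i_\nu}+e_1,
\]
since the two sides are congruent modulo $P$ and lie in $[1,3s_d]$. In
particular $e_\nu\equiv e_1\pmod3$. If $e_1\in\{-1,0\}$, this gives
$e_\nu=e_1$. Otherwise all six terms are offsets. As $n$ is inactive,
$e_1\notin\{s_1,s_{i_1}\}$, so uniqueness of sums again gives $e_\nu=e_1$.
Hence $s_1+s_{i_1}=s_\nu+s_{i_\nu}$, which forces $i_1=\nu$. This cannot hold
for both $\nu=2$ and $\nu=3$, and~\eqref{eq:inhibit} follows.

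The clock in~\eqref{eq:inhibit} contributes at most $-K^2\Lambda^t$ to $v_n$.
Positions $0$ and $-1$ together contribute at most $2KH$. All other earlier
terms of $y$ lie in $[0,2KH\Lambda^{t+1}]$. Therefore
\[
v_n\le-K^2\Lambda^t+2KH+d\Lambda\cdot2KH\Lambda^{t+1}
\le-5K\Lambda^{t+3}+4K\Lambda^{t+3}<0.\qedhere
\]
\end{proof}

Note that the constants in~\eqref{eq:constants} depend only on $d$ and $H$.
We may therefore let the entries of a network depend on $\eps$, provided that
they remain bounded by $H$.

\subsection{Running a machine in a network}

A zero input would produce a tie between the two actions. The following
variant of the usual simulation~\cite{KCG,SS} avoids zero inputs.

\begin{lemma}\label{lem:machine}
From a machine one can compute a network with $b=0$ in which no input is ever
zero, together with two rational linear forms whose values at $u(t)^+$ are $1$
and $h(t)$ for all $t$. The signs of the inputs at time $t+1$ depend only on
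the transition taken at time $t$.
\end{lemma}
\begin{proof}
Encode a stack $\beta_1\beta_2\dots$ by $\alpha=2\sum_j\beta_j3^{-j}$. Then
$\alpha\in[0,1/3]$ if the top bit is $0$, and $\alpha\in[2/3,1]$ if it is $1$.
Pushing $\beta$ gives $(\alpha+2\beta)/3$, and popping $\beta$ gives
$3\alpha-2\beta$. Represent a configuration by the vector $c$ of its stack
codes and state indicators $\iota_q$. Since $\sum_q\iota_q=1$, affine
functions of $c$ can be written as linear forms.

A transition $\tau$ is either a pushing state $q$, or a popping state $q$
together with a bit $\beta$. Its effect is a linear map $f_\tau$, whose
coordinates $f_{\tau,k}$ have absolute value at most $3$ on every
configuration. In the two cases put, respectively,
\[
\chi_\tau(c):=12(2\iota_q-1),\qquad
\chi_\tau(c):=12\bigl((2\beta-1)(2\alpha-1)-2(1-\iota_q)\bigr),
\]
where $\alpha$ is the code of the stack being popped. Then $\chi_\tau(c)\ge4$
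if $\tau$ is the transition taken from $c$, and $\chi_\tau(c)\le-4$ otherwise.
So coordinate $k$ of the next configuration equals
\[
\sum_\tau\Bigl(\bigl(\chi_\tau(c)+f_{\tau,k}(c)\bigr)^+-\chi_\tau(c)^+\Bigr).
\]

Take gates $(\tau,k,1)$ and $(\tau,k,0)$, and read off the configuration as
\[
c_k(t)=\sum_\tau\bigl(u_{\tau,k,1}(t)^+-u_{\tau,k,0}(t)^+\bigr).
\]
Their inputs at time $t+1$ are $\chi_\tau+f_{\tau,k}$ and $\chi_\tau$,
evaluated at $c(t)$. Their initial inputs are $1+c_k(0)/J$ and $1$, where $J$
is the number of transitions. By induction, $c(t)$ is the configuration at
time $t$. The inputs at time $t+1$ are positive for the transition taken and
negative for all others. Both $1$ and $h(t)$ are linear in the indicators.
\end{proof}

\subsection{Hardness and undecidability}

\begin{proposition}\label{prop:trace}
From a machine one can compute a rational $(\ell,1)$-game with two actions,
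and positive integers $P,s$, such that $\pref(tP+s)=h(t)$ for all $t\ge0$ and
$\pref(n)\ne0$ at all other fortunes. If the machine eventually repeats a
single transition forever, then $\pref$ is ultimately periodic.
\end{proposition}
\begin{proof}
To the network of Lemma~\ref{lem:machine}, add a gate with input $1$ at time
$0$ and $h(t)$ at time $t+1$. Double the result, and apply
Lemmas~\ref{lem:serial} and~\ref{lem:game} with $m=1$ and $\eta=0$. Take
$s:=P+s_i$, where $i$ is a copy of the added gate. For the last assertion,
the signs of all gate inputs are eventually constant, so $\pref$ eventually
has period $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We build a machine that works in stages $k=1,2,\dots$. In stage $k$, a
subroutine that holds $k$ in unary decides whether $k\in S$, records the answer
in its state, clears its workspace, increments $k$, and then idles. For a
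suitable constant $e$, it needs at most $(k+1)^e$ steps before idling.

To make the timing exact, run $e$ nested loops of $k+1$ iterations each, with
unary counters on separate stacks. The innermost loop executes one step of the
subroutine per iteration. The stage ends with a step labelled $+1$ if $k\in S$
and $-1$ otherwise. All other steps are labelled $-1$. The length of stage $k$
is a polynomial in $k$, and hence so is the time $\psi(k)$ of its last step.
Proposition~\ref{prop:trace} gives the required game, with
$\varphi:=P\psi+s$.

By padding, some $\EXP$-complete set of binary integers is decidable in time
polynomial in $k$. By the time hierarchy theorem, some set decidable in time
polynomial in $k$ is not decidable in time $O(k)$. Let $S$ interleave these
two sets. Then $\varphi$ is a polynomial-time reduction from $S$ to
$\{n:\sigma(n)=B\}$, and the latter set is in $\EXP$ by (F4). If it were
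decidable in time $O(n^{1/\deg\varphi})$, then $S$ would be decidable in time
$O(k)$.
\end{proof}

\begin{corollary}\label{cor:undecidable}
For rational $(\ell,1)$-games with two actions, it is undecidable
\begin{enumerate}
\item whether the optimal strategy is unique;
\item whether some optimal strategy is ultimately periodic, even if the
optimal strategy is known to be unique.
\end{enumerate}
\end{corollary}
\begin{proof}
We reduce from the halting problem using Proposition~\ref{prop:trace}. For
Part~(1), simulate a given program in states labelled $-1$, and enter a state
labelled $0$ if it halts.

For Part~(2), in stage $k$ simulate $k$ steps of the program in states
labelled $-1$, and then take one step labelled $+1$. If the program halts,
remain forever in one pushing state labelled $-1$. The optimal strategy is
unique, and it is ultimately periodic if the program halts. Otherwise $+1$
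occurs in the trace infinitely often with unbounded gaps. Then the trace is
not ultimately periodic, and neither is the strategy.
\end{proof}

\section{Upward gains of two}\label{sec:two}

When $m=1$, the optimal actions can be found one fortune at a time. When
$m=2$, the condition $Y(-\eps/2)=0$ in Lemma~\ref{lem:game} makes the initial
value $\eta$ depend on the entire run. We use this to send information
backwards. Let $h^*(t)$ be the first nonzero term of $h(t),h(t+1),\dots$, or
$0$ if there is none.

\begin{theorem}\label{thm:predict}
From a machine one can compute a rational $(\ell,2)$-game with two actions,
and positive integers $P,s$, such that $\pref(tP+s)=h^*(t)$ for all $t\ge0$.
The optimal strategy is unique if and only if the trace has infinitely many
nonzero terms.
\end{theorem}
\begin{proof}
\emph{The network.} Let $\mu,\theta,\gamma,\eta_0\in(0,1]$ be rational
parameters. To the network of Lemma~\ref{lem:machine}, add five gates with
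the following inputs:
\begin{align*}
g(0)&=1,& g(t+1)&=\theta\,g(t)^+,\\
p_\pm(0)&=1,& p_\pm(t+1)&=g(t)^+\pm2h(t)-2,\\
r(0)&=1+\eta,& r(t+1)&=r(t)^+-\gamma\bigl(p_+(t)^+-p_-(t)^+\bigr),\\
o(0)&=1,& o(t+1)&=r(t)^+-1-\eta_0.
\end{align*}
Double this network and number its gates $6,8,\dots,d$. For each such $i$, let
gate $i-1$ be a \textbf{shadow} of gate $i$: its row of $M$ and its entries of
$a$ and $b$ are those of gate $i$ multiplied by $\mu^{s_i-s_{i-1}}$. Let gate
$4$ have input $2$ at time $0$ and $2-h(t)$ at time $t+1$. No gate reads the
output of a shadow or of gate $4$.

The resulting network is loop-free, and $d$ and $H$ can be fixed independently
of the four parameters. This fixes the constants in~\eqref{eq:constants}. Put
$\eps:=2\mu$ and $\theta:=\mu^P$, with $\mu\le1/(8\Omega)$, and apply
Lemma~\ref{lem:serial}.

\emph{The initial value.} Write $\xi_t:=\sum_{j\ge t}\theta^jh(j)$. As $P$ is
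even,
\[
Y(-\mu)=\frac\eta\mu-1+K\sum_{t\ge0}\theta^t\sum_{i=1}^d(-\mu)^{s_i}u_i(t)^+.
\]
Consecutive offsets have opposite parity, so each shadow cancels its gate in
this sum. Only the clocks and gate $4$ remain:
\[
Y(-\mu)=\frac\eta\mu-1+(1+\eta)\kappa
 +K\mu^{94}\Bigl(\frac2{1-\theta}-\theta\xi_0\Bigr),
\qquad\kappa:=\frac{K(-\mu+\mu^4-\mu^{19})}{1-\Lambda\theta}.
\]
This identity holds whatever $\gamma$ and $\eta_0$ are. Its right-hand side
vanishes at $\eta=\eta_0+\gamma\xi_0$ if we choose
\[
\eta_0:=\frac{\mu}{1+\mu\kappa}
 \Bigl(1-\kappa-\frac{2K\mu^{94}}{1-\theta}\Bigr),\qquad
\gamma:=\frac{K\mu^{95}\theta}{1+\mu\kappa}.
\]
As $\mu\to0$ we have $\eta_0\sim\mu$ and $\gamma\sim K\mu^{95+P}$. We can
therefore find a rational $\mu\le1/(8\Omega)$ for which $\theta\le1/3$ and
$0<2\gamma\le\eta_0\le1/2$. Then $|\xi_0|\le3/2$, so
$\eta:=\eta_0+\gamma\xi_0$ lies in $[0,1]$, and Lemma~\ref{lem:game} applies
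with $m=2$. The number $\eta$ may be irrational, but it is not used in
constructing the game.

\emph{The preferences.} We have $g(t)=\theta^t$. The input $p_\pm(t+1)$ equals
$\theta^t$ if $h(t)=\pm1$, and is at most $-1$ otherwise. Hence
$p_+(t+1)^+-p_-(t+1)^+=\theta^th(t)$. Starting from $r(1)=r(0)$, induction
gives
\[
r(t+1)=1+\eta_0+\gamma\xi_t>0,\qquad
o(1)=\gamma\xi_0,\qquad o(t+2)=\gamma\xi_t.
\]
Since $\theta\le1/3$, the first nonzero term of $\xi_t$ outweighs all later
terms together, so $\sgn\xi_t=h^*(t)$. Take $s:=2P+s_i$, where $i$ is a copy
of $o$. Only the copies of $o$ and their shadows can have input zero. This
happens exactly when some $\xi_t$ vanishes, that is, when the trace is
eventually zero.
\end{proof}

\begin{corollary}\label{cor:two}
The following hold for rational $(\ell,2)$-games with two actions.
\begin{enumerate}
\item No algorithm, given a game and a fortune, always returns an action that
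is optimal at that fortune.
\item For every computable $T:\Nbb\to\Nbb$, some game has a unique optimal
strategy $\sigma$ such that $\sigma(n)$ is not computable in time $O(T(n))$.
\item Uniqueness of the optimal strategy is $\Pi^0_2$-complete. The same is
true for the class of all rational games.
\end{enumerate}
\end{corollary}
\begin{proof}
For Part~(1), simulate a given program in states labelled $0$. Enter a state
labelled $-1$ if it halts with output $0$, and one labelled $+1$ if it halts
with output $1$. Computing an optimal action at fortune $s$ would separate
these two sets of programs, which are computably inseparable.

For Part~(2), we use a machine that works in stages and knows the time at which
the current stage began. To achieve this, follow each instruction by a push on
a tally stack. Use two tally stacks in alternate stages, so that each stage can
add the previous stage's tally to a running total.

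The stages enumerate all quadruples $(\Pi,P',s',c)$ consisting of a program and
three positive integers. A stage that begins at time $t$ runs $\Pi$ on
$n=tP'+s'$ for $c(T(n)+1)$ steps. It then takes one step labelled $-1$ if
$\Pi$ has returned $B$, and labelled $+1$ otherwise. Its other steps are
labelled $0$. The game of Theorem~\ref{thm:predict} has a unique optimal
strategy $\sigma$. The stage for $(\Pi,P,s,c)$ provides a fortune $n$ at which
$\Pi$ fails to return $\sigma(n)$ within $c(T(n)+1)$ steps.

For Part~(3), uniqueness says that at every fortune all actions but one are
non-optimal. Non-optimality is semidecidable by (F3), so this is a $\Pi^0_2$
condition. For hardness, take a step labelled $+1$ whenever a given program
enumerates a new integer, and label all other steps $0$. Whether a program
enumerates an infinite set is $\Pi^0_2$-complete.
\end{proof}

\section{Computing optimal strategies}\label{sec:computing}

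Corollary~\ref{cor:two} might suggest that some game has no computable optimal
strategy. In fact, for a fixed game, even ties can be recognised.

\begin{theorem}\label{thm:computable}
For every rational solvency game, the set of pairs $(n,X)$ such that $X$ is
optimal at $n$ is decidable. In particular, the game has a computable optimal
strategy.
\end{theorem}

Play can leave $\{1,\dots,N\}$ upwards at only $m$ fortunes. As a result, all
the values $V(n)$ lie in a finite-dimensional vector space over $\Qbb$. We
show how to compute their coordinates in this space.

\begin{proof}
If some action never loses, then $V(n)=1$ for all $n\ge1$ and the claim is
clear. So assume that every action can lose. Play then leaves each interval
$\{1,\dots,N\}$ with probability $1$. We may also assume $m\ge1$.

\emph{Exit vectors.} Let $\pi\in\Acal^N$ prescribe actions at fortunes
$1,\dots,N$. For $1\le i\le N$, let $e_\pi(i)$ be the row vector of the
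probabilities that play from $i$ first leaves this interval at
$N+1,\dots,N+m$. These vectors are rational and can be computed by solving a
linear system. If $\pi$ is a prefix of an optimal strategy, then
\begin{equation}\label{eq:exit}
V(i)=e_\pi(i)\cdot\bigl(V(N+1),\dots,V(N+m)\bigr).
\end{equation}
For $n\le N$, put
\[
\rk(\pi,n):=\dim\operatorname{span}\{e_\pi(1),\dots,e_\pi(n)\}\le m.
\]
Extending $\pi$ cannot increase this rank. Indeed, by the strong Markov
property, an extension multiplies all of $e_\pi(1),\dots,e_\pi(N)$ by the same
matrix. For a strategy $\sigma$, let $\rk(\sigma,n)$ be the minimum of
$\rk(\pi,n)$ over its prefixes $\pi$ of length at least $n$.

\emph{Finite information about the game.} Let $r$ be the maximum of
$\rk(\sigma,n)$ over all optimal $\sigma$ and all $n\ge1$. Fix an optimal
$\sigma^*$ and a fortune $n_0$ that attain it. Choose a basis, among
$V(1),\dots,V(n_0)$, of the $\Qbb$-span of these numbers. We build into the
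algorithm the integers $r$ and $n_0$, the indices of the basis elements, and
the rational coordinates of $V(1),\dots,V(n_0)$. The algorithm does not know
$\sigma^*$. We now compute the coordinates of $V(n)$ for a given $n>n_0$.

\emph{Finitely many candidates.} By (F3), we can enumerate the pairs $(i,X)$
such that $X$ is not optimal at $i$. Let $O_N$ be the set of $\pi\in\Acal^N$
for which no pair $(i,\pi_i)$ appears in the first $N$ steps of this
enumeration. The sets $O_N$ are the levels of a computable, finitely branching
tree. By (F1), its infinite branches are exactly the optimal strategies.

Search for $N\ge n$ such that $\rk(\pi,n)\le r$ for every $\pi\in O_N$. This
search ends. Otherwise, since shortening $\pi$ cannot decrease the rank,
K\"onig's lemma would give an optimal $\sigma$ with $\rk(\sigma,n)>r$.

For each $\pi\in O_N$, try to find rationals $\lambda_i$ with
\begin{equation}\label{eq:relation}
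e_\pi(n)=\sum_{i=1}^{n_0}\lambda_ie_\pi(i).
\end{equation}
If there is a solution, take one and record the coordinates of
$\sum_i\lambda_iV(i)$ as a candidate. The prefix $\pi^*$ of $\sigma^*$ of
length $N$ belongs to $O_N$, and
\[
r\le\rk(\pi^*,n_0)\le\rk(\pi^*,n)\le r.
\]
Hence~\eqref{eq:relation} has a solution for $\pi^*$. By~\eqref{eq:exit}, the
resulting candidate equals $V(n)$.

\emph{Selecting the candidate.} Remove repetitions from the finite list of
coordinate vectors. Those that remain represent distinct real numbers, exactly
one of which is $V(n)$. Using (F3), approximate these numbers and $V(n)$ until
all but one have been excluded.

We can thus compute the coordinates of every value. To decide whether $X$ is
optimal at $n$, compare the coordinates of $V(n)$ with those of
$\sum_k\Pbb_X(k)V(n+k)$.
\end{proof}

\section{Comparing the value with a threshold}\label{sec:threshold}

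\begin{theorem}\label{thm:threshold}
Given a rational $(\ell,1)$-solvency game with two actions and a rational $q$,
each of the conditions $V(1)>q$, $V(1)=q$ and $V(1)<q$ is undecidable.
\end{theorem}

The same therefore holds for minimal termination probabilities in one-counter
MDPs, and for maximal probabilities of energy objectives in MDPs with integer
weights.

By~\eqref{eq:value}, the value is determined by a discounted sum of all gate
outputs. We need this sum to be a known rational unless a program halts. All
its coefficients are positive, so shadows cannot cancel anything. Instead, we
make the contribution of each time step constant, except at times when a flag
is raised. Each flag will be compensated in advance, at the preceding flag.

\begin{proof}
\emph{An integer sequence.} Take a two-counter program, whose halting is
undecidable. Following Conway~\cite{Conway}, give its states distinct primes
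$p\ge5$, and encode state $p$ with counters $i,i'$ by $p\,2^i3^{i'}$. Let $N$
be $6$ times the product of these primes. The residue $r$ of a code $n$ modulo
$N$ determines the state and which counters vanish. So the next code is
$\rho_rn$ for a rational $\rho_r$, whose denominator divides $N$ and $n$, and
hence $r$. Put $\rho_r:=1$ for the halting state and for unused residues. With
the integers $\alpha_r:=\rho_rN$ and $\beta_r:=\rho_rr$, the successive codes
$n_0,n_1,\dots\ge1$ satisfy
\[
n_{j+1}=\alpha_{r_j}\lfloor n_j/N\rfloor+\beta_{r_j},\qquad
r_j:=n_j\bmod N.
\]
Let $Z$ be the set of residues divisible by the prime of the halting state.
The program halts exactly when some $r_j$ lies in $Z$.

\emph{A register process.} Let $\theta\in(0,1]$ be a rational parameter. We
maintain a residue $r$, a flag $\phi\in\{0,1\}$, and registers $x$ and
$x_i,z_i$ for $0\le i<N$. Initially $r=\phi=0$, $x=2^{-n_0}$ and $x_i=z_i=1$.
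Call $(r,\phi)$ the \textbf{mode}. One step performs the following updates
simultaneously.
\begin{itemize}
\item The flag becomes $(4x-1-3\phi)^+$.
\item In mode $(r,0)$, double $x$ and increment $r$ modulo $N$. If $r=N-1$,
also multiply each $x_i$ by $2^{-\alpha_i}$ and each $z_i$ by
$\theta^{\alpha_i}$.
\item In mode $(r,1)$, set $x$ to $2^{-\beta_r}x_r$, set $r$ to $0$, and reset
all $x_i,z_i$ to $1$.
\end{itemize}
Starting from $x=2^{-n_j}$ with everything else at its initial value, the flag
first equals $1$ after $n_j$ steps. At that moment,
\[
x=1,\qquad r=r_j,\qquad 2^{-\beta_r}x_r=2^{-n_{j+1}},\qquad
\theta^{\beta_r}z_r=\theta^{n_{j+1}}.
\]
The following step restarts the process with $n_{j+1}$ in place of $n_j$. Thus
all registers stay in $[0,1]$, and the flag is $1$ exactly at the times
\begin{equation}\label{eq:flags}
t_0=n_0,\qquad t_{j+1}=t_j+1+n_{j+1}.
\end{equation}

\emph{The network.} Let $c$ be the vector of the registers, the flag, and the
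indicators $\iota_r$ of the residue. As before, constants are linear forms in
$c$. Put
\[
\delta_{(r,0)}:=1-\iota_r+\phi,\qquad\delta_{(r,1)}:=2-\iota_r-\phi.
\]
Then $\delta_\tau(c)$ is $0$ in mode $\tau$ and at least $1$ in all other
modes. In mode $\tau$, each coordinate $k$ other than the flag is updated by a
linear form $f_{\tau,k}$, and this form takes values in $[0,2]$ at all times.

Take one gate with next input $4x-1-3\phi$, whose output is the flag. For each
$\tau$ and $k$, take a gate with next input $f_{\tau,k}(c)-2\delta_\tau(c)$.
Its next output is $f_{\tau,k}(c)$ in mode $\tau$, and $0$ otherwise. We read
$c_k$ as the sum of these outputs over $\tau$, and put its initial value in
any one of them. Double this network and number its gates from $2N+4$ onwards.

Put $s_*:=s_{2N+3}$, and let $\eps\in(0,1]$ be rational. To an original gate
with copies $i,i'$, assign the number
$\eps^{s_i-s_*}+\eps^{s_{i'}-s_*}\le2\eps$. Call it $\omega$ for the flag and
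$\omega_{\tau,k}$ for the other gates. Fix $\lambda\in\{0,1,2\}$, and let
$\lambda_r:=\lambda$ for $r\in Z$ and $\lambda_r:=1$ otherwise. Define
\[
\Psi_\tau(c):=\sum_k\omega_{\tau,k}f_{\tau,k}(c)+
\begin{cases}
0,&\tau=(r,0),\\
\lambda_r\,\omega\,\theta^{\beta_r}z_r,&\tau=(r,1).
\end{cases}
\]
Assign to each of the $2N$ modes $\tau$ its own gate $i\in\{4,\dots,2N+3\}$,
with initial input $0$ and next input
\[
\eps^{s_*-s_i}\bigl(1-\Psi_\tau(c)-\delta_\tau(c)\bigr).
\]
No gate reads these last outputs. The network is loop-free, and $d$ and $H$
can be fixed independently of $\eps,\theta,\lambda$. Put $\theta:=\eps^P$, and
choose $\eps\le1/(4\Omega)$ so small that $\Psi_\tau\le1$ at all times. This
holds once $4\eps$ times the number of coordinates of $c$ is at most $1$. As
$\Psi_\tau\ge0$, the gate assigned to $\tau$ has next output
$\eps^{s_*-s_i}(1-\Psi_\tau(c))$ in mode $\tau$, and $0$ otherwise. Apply
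Lemmas~\ref{lem:serial} and~\ref{lem:game} with $m=1$ and $\eta=0$.

\emph{The sum.} By the choice of $\Psi_\tau$, for every $t\ge0$,
\[
\sum_{i\ge4}\eps^{s_i-s_*}u_i(t+1)^+=1+\omega\,\phi(t+1)-
\begin{cases}
\lambda_{r_j}\omega\,\theta^{n_{j+1}},&t=t_j,\\
0,&t\notin\{t_0,t_1,\dots\}.
\end{cases}
\]
Multiply by $\theta^{t+1}$ and sum over $t$. By~\eqref{eq:flags}, the result is
\[
\frac\theta{1-\theta}+\omega\sum_j\theta^{t_j}
 -\omega\sum_j\lambda_{r_j}\theta^{t_{j+1}}
=\frac\theta{1-\theta}+\omega\theta^{n_0}
 +(1-\lambda)\,\omega\sum_{j:\,r_j\in Z}\theta^{t_{j+1}}.
\]
Now $\Sigma=K\sum_{t\ge0}\theta^t\sum_i\eps^{s_i}u_i(t)^+$. The terms not yet
counted are the finitely many at time $0$ and the geometric series of the
clocks. Hence
\[
\Sigma=\Sigma_0+(1-\lambda)K\eps^{s_*}\omega
 \sum_{j:\,r_j\in Z}\theta^{t_{j+1}}
\]
for a computable rational $\Sigma_0$ that does not depend on $\lambda$. Taking
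$\lambda=1$ shows that $\Sigma_0\le1/3$.

Put $q:=C(\eps)/(2(1-\Sigma_0))$. By~\eqref{eq:value}, $V(1)=q$ if the program
does not halt. If it halts, then $V(1)>q$ for $\lambda=0$ and $V(1)<q$ for
$\lambda=2$.
\end{proof}

\appendix
\section{Polynomial space with losses of at most three}\label{app:three}

\begin{proposition}\label{prop:three}
Every fixed rational $(3,1)$-solvency game has an optimal strategy $\sigma$
such that $\sigma(n)$ is computable in space polynomial in $\log n$.
\end{proposition}

Thus the $(3,1)$ form of the conjecture in~\cite{GLMOW} implies
$\mathsf P\ne\PSPACE$. Also, Theorem~\ref{thm:main} cannot hold with $\ell=3$
unless $\PSPACE=\EXP$.

We use two known results. First, a word of length $n$ that has at most $ck$
distinct factors of each length $k$ is the only word generated by some
context-free grammar of size $O(c\log^2n)$ (see the discussion of the measure
$\delta$ in~\cite{KNP}). Second, the sign of the integer computed from $1$ by
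a given circuit with operations $+,-,\times$ can be found in polynomial
space~\cite{ABKM}.

\begin{proof}
As in~\cite[Section~5.1]{GLMOW}, either a constant strategy is optimal, or we
may assume that some action has positive drift and that every action can lose,
can gain $1$, and never gains $0$. Put
$b_{X,k}:=\sum_{j\ge k}\Pbb_X(-j)/\Pbb_X(1)$, so that $b_{X,1}>0$. Written in
terms of first differences, the successive-choice rule
of~\cite[Section~3.1]{GLMOW} says that an optimal strategy results from
choosing at each fortune $n$ a minimiser in
\begin{equation}\label{eq:greedy}
D_n=\min_X\sum_{k=1}^3b_{X,k}D_{n-k},\qquad D_0=1,\quad D_{-1}=D_{-2}=0.
\end{equation}
Let $\sigma$ choose the first minimiser in a fixed ordering of the actions. We
show that $\sigma$ has $O(k)$ factors of length $k$.

\emph{Reduction to the plane.} Let $c_X>0$ solve $\sum_kb_{X,k}c_X^{-k}=1$,
and put
\[
c:=\min_Xc_X,\qquad p_{X,k}:=b_{X,k}c^{-k},\qquad E_n:=D_nc^{-n}.
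\]
Then $E_n=\min_X\sum_kp_{X,k}E_{n-k}$. Here $\sum_kp_{X,k}\ge1$, with equality
exactly when $c_X=c$. So each $E_n$ lies between the least and the greatest of
the preceding three terms. The numbers
$\overline E_n:=\max(E_{n-2},E_{n-1},E_n)$ are therefore nonincreasing, with
limit at least $\min(E_0,E_1,E_2)>0$. Using an action $X$ with $c_X=c$ to
bound $E_{n+1}$ and $E_{n+2}$ gives
\[
\overline E_{n+2}\le\overline E_n-p_{X,1}^2\,(\overline E_n-E_n).
\]
Hence $E_n$ converges to the same positive limit. It follows that for large
$n$, only actions with $c_X=c$ are minimisers.

Put $R_n:=E_n-E_{n-1}$. For large $n$ we then have
$(R_{n-1},R_n)=F(R_{n-2},R_{n-1})$, where
\[
F(x,y):=\Bigl(y,\ \min_{X:\,c_X=c}
 \bigl(-(p_{X,2}+p_{X,3})y-p_{X,3}x\bigr)\Bigr),
\]
and $\sigma(n)$ is the first minimiser in this expression. If the orbit reaches
the origin, then $\sigma$ is eventually constant. Assume that it does not. The
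chosen action depends only on the direction of $(x,y)$. It is constant on each
piece of a finite partition of the circle of directions into arcs, some of
which may be points.

\emph{Counting factors.} For $\delta>0$, put
$F_\delta(x,y):=F(x,y)-(0,\delta x)$. For fixed $y$, its second coordinate is a
strictly decreasing bijective function of $x$. Thus $F_\delta$ is a
continuous, positively homogeneous bijection of the plane, and it induces a
homeomorphism of the circle of directions.

Let $\Gamma$ be a finite set of directions on the orbit, let $I$ be an arc,
and let $j\ge0$. Choose an arc $I'$ that contains the same points of
$F^j(\Gamma)$ as $I$ and has no endpoint in $F^j(\Gamma)$. For small $\delta$,
\[
\{z\in\Gamma:F^j(z)\in I\}=\Gamma\cap F_\delta^{-j}(I'),
\]
and $F_\delta^{-j}(I')$ is an arc. So on $\Gamma$, the next $k$ actions are
determined by membership in $O(k)$ arcs. These cut the circle into $O(k)$
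pieces, with a constant independent of $\Gamma$. The initial part of $\sigma$
adds a bounded number of factors of each length. Hence $\sigma$ has $O(k)$
factors of length $k$.

\emph{The algorithm.} The word $\sigma(1)\dots\sigma(n)$ therefore has a
grammar of size $O(\log^2n)$. Enumerate, in order of size, the acyclic grammars
with one rule per nonterminal that generate a word of length $n$. For each, and
for each $i\le n$, check that letter $i$ is the first minimiser
in~\eqref{eq:greedy} when the first $i-1$ letters are used to compute
$D_{i-1},D_{i-2},D_{i-3}$.

After clearing denominators, these three numbers are entries of a product of
integer $3\times3$ matrices, one for each letter of the prefix. The grammar
yields a circuit of size polynomial in $\log n$ for this product. So each
check takes space polynomial in $\log n$. The only word that passes all checks
is $\sigma(1)\dots\sigma(n)$, and we return its last letter.
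\end{proof}

\end{document}
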